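\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools,geometry,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\bR{{\mathbb R}}
\def\cS{\mathcal S}
\def\cG{\mathcal G}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cT{\mathcal T}
\def\cF{\mathcal F}
\def\RR{\mathbf R}
\def\GG{\mathbf G}
\def\HH{\mathbf H}
\def\kk{\mathbf k}
\def\fm{\mathfrak m}
\def\fn{\mathfrak n}
\def\ua{\underline\alpha}
\def\ub{\underline\beta}
\def\uJ{\underline J}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\newcommand{\nn}[1]{|\!|\!|#1|\!|\!|}

\title{Gaussian Fluctuations around Dynamical Mean-Field Theory}
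\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The empirical measure of a network with random couplings of order $n^{-1/2}$ converges to a non-Markovian limit, described by dynamical mean-field theory. We prove the corresponding central limit theorem. It applies to random neural networks and to soft-spin Sherrington--Kirkpatrick Langevin dynamics with smooth coefficients, with or without noise, on every bounded time interval. Reciprocal couplings may have any correlation, and only four moments are required. The limit covariance is explicit and depends on the couplings through their first two moments alone, while third moments produce an explicit shift. We also identify the limit of the fluctuations when the couplings are frozen.
\end{abstract}

\section{Introduction}

This paper deals with networks of $n$ neurons whose potentials evolve according to
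\begin{equation}\label{eq:network}
dx^i_t=\Big(b(x^i_t)+\sum_{j=1}^nJ_{ij}S(x^j_t)\Big)dt+\sigma\,dW^i_t,
\qquad J_{ij}=\frac{\bar J}{n}+\frac{\xi_{ij}}{\sqrt n}.
\end{equation}
The function $b$ is the \emph{intrinsic drift}, and $S$ turns a potential into a \emph{firing rate}. The $W^i$ are independent Brownian motions, and the noise level $\sigma\geq0$ may vanish. The \emph{disorder} variables $\xi_{ij}$ are centered, have unit variance and do not change with time. They are independent except within a pair $(\xi_{ij},\xi_{ji})$, and $\rho=\E[\xi_{12}\xi_{21}]$ is called the \emph{reciprocity}.

With independent couplings, \eqref{eq:network} is the random neural network of Geman and Hwang \cite{GH} and of Sompolinsky, Crisanti and Sommers \cite{SCS}. With symmetric couplings, linear $S$ and cubic $b$, it is the spin glass dynamics of Sompolinsky and Zippelius \cite{SZ}. \emph{Dynamical mean-field theory} asserts that, as $n\to\infty$, a typical neuron solves
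\begin{equation}\label{eq:dmft-intro}
dx_t=\Big(b(x_t)+z_t+\rho\int_0^tR(t,u)S(x_u)du\Big)dt+\sigma\,dW_t .
\end{equation}
Here $z$ is a Gaussian process with mean $\bar J\,\E S(x_t)$ and covariance $\E[S(x_t)S(x_u)]$, and $R(t,u)$ is the mean response of $S(x_t)$ to $z_u$.

This law of large numbers was proved for Gaussian disorder and $\sigma>0$ by Ben Arous and Guionnet \cite{BG95,BG97,Gui}. Universality with respect to the disorder was obtained in \cite{DLZ,DG} for linear $S$, and in \cite{Tou} for nonlinear $S$ and independent sub-Gaussian couplings. Related limits for noiseless flows and for iterative algorithms are established in \cite{CCM,Han,DGPZ}. For noisy spin dynamics with independent light-tailed couplings, Arnese and Hu \cite{AH} recently obtained concentration and rates of convergence of order $n^{-1/2}$.

None of these results gives the law of the error. Order parameter fluctuations have been computed in the physics literature by expanding a path integral or a rate function around its saddle point \cite{CS,MKH,BP}, but the fluctuations around the limit are listed as an open problem in the recent survey \cite{Tou}. When all couplings are of order $1/n$, the corresponding theorem is classical \cite{Szn,Tan}. In \eqref{eq:network}, however, the disorder changes the input of every neuron by an amount of order one, and the empirical measure does not satisfy a closed equation.

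Our aim is to solve this problem for smooth $b$ and $S$. Let $\nu$ be the joint law of $z$, $x_0$ and $W$ in \eqref{eq:dmft-intro}, and write $f_t=S(x_t)$, seen as a function of these variables. Let $\Gamma_n$ be $\sqrt n$ times the difference between the empirical measure of the network and its limit. Theorem \ref{thm:clt} states that $\Gamma_n$, tested against smooth functionals of the trajectories, converges to a Gaussian field $\Gamma$. For independent couplings, the limit satisfies
\begin{equation}\label{eq:limit-intro}
\Gamma(\psi)=\mathcal W(\psi)+\bar J\langle\nu(D\psi),\Gamma(f)\rangle+\tfrac12\langle\nu(D^2\psi),\Gamma(f\otimes f)\rangle
+\tfrac16\E[\xi_{12}^3]\,\langle\nu(D^3\psi),\nu(f^{\otimes3})\rangle ,
\end{equation}
where $D$ is the derivative in $z$, brackets denote integration over time, and $\mathcal W$ is the centered Gaussian field with covariance $\Cov_\nu$.

Each term of \eqref{eq:limit-intro} has a simple meaning. The first is the sampling error of $n$ independent copies of \eqref{eq:dmft-intro}. The next two appear because the mean and the covariance of the input are themselves empirical averages. The last is an Edgeworth correction to the law of the input, and it shows that universality of the mean stops at this scale. When $\rho\neq0$ the response function fluctuates too, and the covariance acquires a further term, which we compute.

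The proof compares the network with the one obtained by deleting a neuron. This is the cavity method \cite{MPV}, of which rigorous dynamical versions appear in \cite{Han,DGPZ} at the level of the law of large numbers. We expand the conditional law of the deleted neuron one order further, up to an error $n^{-3/4+\varepsilon}$. As in weakly interacting systems (see for instance \cite{CO}), a second moment bound on the error in the input of one neuron is what allows us to linearize. The expansion yields a differential equation for the characteristic function, in the manner of Stein and Tikhomirov \cite{Tik}. Cavity proofs of central limit theorems for overlaps at equilibrium \cite{GT,Tal} follow a similar pattern and require high temperature. Here causality makes every linear equation that we meet invertible, so there is no restriction on the temperature or on the time horizon. Girsanov's formula, on which \cite{BG95,BG97,Gui,DLZ} rely, is never used, which is why the noise may vanish.

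Section \ref{sec:model} contains the model and the main theorem. The limit objects are constructed in Section \ref{sec:mf}. Section \ref{sec:est} proves the law of large numbers with a rate, and Section \ref{sec:one} expands the law of one neuron. The equation for the characteristic function is derived in Section \ref{sec:lim} and solved in Section \ref{sec:conv}. Section \ref{sec:quenched} treats frozen couplings. Two technical lemmas are proved in Appendix \ref{app}.

\section{Notation, model and central limit theorem}\label{sec:model}

\subsection{Notation}

Fix $T>0$ and write $L^1=L^1([0,T])$. For functions of one or several time variables, $|\cdot|_1$ and $|\cdot|_\infty$ are the $L^1$ and sup norms, and $\langle A,B\rangle$ is the integral of the product. A bounded $m$-linear form on $L^1$ is identified with its kernel in $L^\infty([0,T]^m)$, and assertions about kernels are meant for almost all times. For kernels in two variables, $(Ak)(t)=\int A(t,u)k(u)du$, the product $AB$ is composition, and $\Tr(AB)=\iint A(t,u)B(u,t)\,dt\,du$. We set $(f\otimes g)(t,u)=f(t)g(u)$. A kernel is \emph{causal} if $A(t,u)=0$ for $u>t$.

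For a vector $x$, the Euclidean and $\ell^p$ norms are $|x|$ and $\|x\|_p$. For a matrix $A$, the operator norm, Hilbert--Schmidt norm and trace are $\|A\|$, $\|A\|_{HS}$ and $\tr A$. The letter $c$ stands for constants that do not depend on $n$.

The private randomness of a neuron is a variable $a$ with law $\pi$ on a measurable space. It comes with a measurable size $|a|\geq0$ having moments of all orders. Let $\cS$ be the algebra of \emph{smooth functionals}, that is, measurable real functions $\psi(z,a)$ which are infinitely Fr\'echet differentiable in $z\in L^1$ and satisfy
\[
|D^m\psi(z,a)|_\infty\leq c_m(1+|z|_1+|a|)^{c_m},\qquad m\geq0 .
\]
The kernel of $D\psi$ is written $\partial_u\psi$. A family in $\cS$ is \emph{bounded} if its members share the constants $c_m$. All our estimates are uniform over bounded families. A \emph{smooth path functional} is a jointly measurable bounded family $g=(g_t)_{t\leq T}$, and $Dg(t,u)=\partial_ug_t$. We often omit the argument $a$.

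If under $\nu_\theta$ the path $z$ is Gaussian with mean $m+\theta m'$ and covariance $C+\theta C'$, independent of $a$, then Gaussian integration by parts gives
\begin{equation}\label{eq:interp}
\frac{d}{d\theta}\nu_\theta(\psi)=\langle\nu_\theta(D\psi),m'\rangle+\tfrac12\langle\nu_\theta(D^2\psi),C'\rangle .
\end{equation}

\subsection{The model and the main theorem}

We describe a neuron by the map $\Phi$ that sends its input to its output.

\begin{assumption}\label{ass:neuron}
$\Phi$ is a smooth path functional, and for some constant $L>0$,
\[
|\Phi_t(h,a)-\Phi_t(h',a)|\leq L\int_0^t|h(u)-h'(u)|\,du .
\]
\end{assumption}

\begin{assumption}\label{ass:J}
$J_{ij}=\bar J/n+\xi_{ij}/\sqrt n$. The pairs $(\xi_{ij},\xi_{ji})$, $i<j$, are i.i.d., and $(\xi_{12},\xi_{21})$ has the same law as $(\xi_{21},\xi_{12})$, with $\E\xi_{12}=0$, $\E\xi_{12}^2=1$ and $\E\xi_{12}^4<\infty$. The $\xi_{ii}$ are i.i.d., centered and square integrable. The $a_i$ are i.i.d.\ with law $\pi$. These three families are independent, and their laws do not depend on $n$.
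\end{assumption}

We set
\[
\rho=\E[\xi_{12}\xi_{21}],\qquad\kappa=\E[\xi_{12}^3],\qquad\kappa'=\E[\xi_{12}^2\xi_{21}].
\]

\begin{definition}
The \emph{network} is the unique solution, given by Picard iteration, of
\begin{equation}\label{eq:model}
h_i=\sum_{j=1}^nJ_{ij}s_j,\qquad s_i=\Phi(h_i,a_i),\qquad 1\leq i\leq n .
\end{equation}
\end{definition}

\begin{remark}\label{rem:example}
Suppose that $b$ and $S$ are smooth with polynomially growing derivatives, that $\sup b'<\infty$ and $\sup|S'|<\infty$, and that the $x^i_0$ are i.i.d.\ with all moments, independent of the noise and the couplings. Then \eqref{eq:network} is of the form \eqref{eq:model}. Take $a=(x_0,W)$, $|a|=|x_0|+|W|_\infty$ and $\Phi_t(h,a)=S(x_t)$, where $dx=(b(x)+h)dt+\sigma dW$. Gronwall's lemma applied to $|x-\sigma W|$ gives $|x|_\infty\leq c(1+|a|)^c+c|h|_1$. The kernel $\partial_ux_t=1_{u<t}\exp(\int_u^tb'(x_v)dv)$ is bounded, and differentiating this formula bounds the higher derivatives. Examples are $b(x)=-x$ with $S$ a multiple of $\tanh$, and $b(x)=x-x^3$ with $S$ linear.
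\end{remark}

For a bounded causal kernel $R$, let $f^R(z,a)$ be the solution $s$ of
\begin{equation}\label{eq:f}
s=\Phi(z+\rho Rs,a).
\end{equation}
Call $\Theta=(M,C,R)$ \emph{admissible} if $M$ is a bounded function, $C$ a bounded covariance kernel and $R$ a bounded causal kernel. Let $\nu^\Theta$ be the law of $(z,a)$, where $z$ is Gaussian with mean $\bar JM$ and covariance $C$, independent of $a\sim\pi$. The \emph{mean-field equations} are
\begin{equation}\label{eq:mf}
\Theta=\cF(\Theta):=\big(\nu^\Theta(f^R),\ \nu^\Theta(f^R\otimes f^R),\ \nu^\Theta(Df^R)\big).
\end{equation}
By Proposition \ref{prop:mf} they have a unique admissible solution. From now on $\Theta=(M,C,R)$ is this solution, $f=f^R$ and $\nu=\nu^\Theta$. We put $z_i=h_i-\rho Rs_i$, so that $s_i=f(z_i,a_i)$, and define the \emph{fluctuation field}
\[
\Gamma_n(\varphi)=\frac1{\sqrt n}\sum_{i=1}^n\big(\varphi(z_i,a_i)-\nu(\varphi)\big),\qquad\varphi\in\cS .
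\]
Since $h=z+\rho Rf(z,a)$ and $z=h-\rho R\Phi(h,a)$, the smooth functionals of $(z,a)$ and of $(h,a)$ are the same. In the setting of Remark \ref{rem:example}, they include $g(x_{t_1},\dots,x_{t_m})$ for every smooth $g$ with polynomially growing derivatives.

The limit of $\Gamma_n$ is expressed through a linear system. Write $\cL A=\nu(Df\,A\,Df)$ and $B_\psi=\nu(f\otimes D\psi)$. For $\varphi\in\cS$, Proposition \ref{prop:adjoint} provides a unique bounded triple $U=(V,H,P)$ such that
\begin{equation}\label{eq:adjoint}
\begin{cases}
\Psi=\varphi+\bar J\langle V,f\rangle+\frac12\langle H,f\otimes f\rangle+\rho\Tr(P\,Df),\\
V=\nu(D\Psi),\qquad H=\nu(D^2\Psi),\qquad P=B_\Psi+\rho\cL P .
\end{cases}
\end{equation}
Third moments enter through the following quantity. For $\psi\in\cS$ and a smooth path functional $g$, let
\begin{equation}\label{eq:m}
\fm(\psi,g)=(\nu\otimes\nu)\Big(\frac\kappa6D^3\psi[\tilde f,\tilde f,\tilde f]+\kappa'D^2\psi[\tilde f,D\tilde f\,g]
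+\kappa'D\psi\big[D\tilde f\,Dg\,\tilde f+\tfrac12D^2\tilde f[g,g]\big]\Big).
\end{equation}
Here $\psi$, $g$ and their derivatives are evaluated at the first variable, while $\tilde f$, $D\tilde f$, $D^2\tilde f$ denote $f$, $Df$, $D^2f$ evaluated at the second. Finally, let $\fn$ be the bounded kernel defined by $(\fn k)(t)=\frac d{d\epsilon}\big|_{\epsilon=0}\,\fm(f_t,f(\cdot+\epsilon k))$.

\begin{thm}\label{thm:clt}
Under Assumptions \ref{ass:neuron} and \ref{ass:J}, the finite-dimensional distributions of $(\Gamma_n(\varphi))_{\varphi\in\cS}$ converge to those of a Gaussian field $\Gamma$ with mean and covariance
\begin{equation}\label{eq:cov}
\begin{cases}
m(\varphi)=\fm(\Psi,f)+\rho\Tr(P\fn),\\
\Sigma(\varphi,\varphi')=\Cov_\nu(\Psi,\Psi')+\rho\Tr(B_\Psi P'),
\end{cases}
\end{equation}
where $(\Psi,P)$ and $(\Psi',P')$ are associated with $\varphi$ and $\varphi'$ by \eqref{eq:adjoint}.
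\end{thm}

\begin{remark}
The covariance depends on the couplings only through $\bar J$ and $\rho$, and $\Gamma$ is centered when $\kappa=\kappa'=0$. For independent couplings, $\rho=\kappa'=0$. In that case $\varphi=\psi-\bar J\langle\nu(D\psi),f\rangle-\frac12\langle\nu(D^2\psi),f\otimes f\rangle$ corresponds to $\Psi=\psi$, which gives \eqref{eq:limit-intro}.
\end{remark}

\begin{remark}
The exponent four in Assumption \ref{ass:J} cannot be lowered in this generality. Take $\dot x=Jx$ with standard Gaussian initial data, $\bar J=0$, and $\xi$ symmetric with zero diagonal and $\P(|\xi_{12}|>y)\asymp y^{-\gamma}$, $2<\gamma<4$. The top eigenvalue of $J$ is at least $\max|J_{ij}|$, which grows like a power of $n$. Hence $n^{-1}\sum_i(x^i_t)^2\to\infty$ in probability for $t>0$. On the other hand, we do not treat merely Lipschitz coefficients, nor the singular confining potentials of \cite{BG95}.
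\end{remark}

The proof has three steps. We first show that the empirical mean, correlation and response are within $n^{-1/2+\varepsilon}$ of $\Theta$ (Proposition \ref{prop:lln}). We then expand the law of one neuron given the rest of the network (Proposition \ref{prop:one}). Finally we compute the effect of that neuron on $\Gamma_n(\varphi)$, which is where \eqref{eq:adjoint} comes from (Proposition \ref{prop:U}).

\section{Solutions of the mean-field equations}\label{sec:mf}

\begin{proposition}\label{prop:mf}
For every $r$, the $f^R$ with $|R|_\infty\leq r$ satisfy Assumption \ref{ass:neuron} with common constants. Equation \eqref{eq:mf} has a unique admissible solution $\Theta$. Every admissible $\Theta'$ with $|\Theta'|_\infty\leq r$ satisfies
\begin{equation}\label{eq:stable}
|\Theta'-\Theta|_\infty\leq c_r|\Theta'-\cF(\Theta')|_\infty .
\end{equation}
\end{proposition}

\begin{proof}
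Picard iteration and Gronwall's lemma give a unique solution of \eqref{eq:f}, with $|f^R(0,a)|_\infty\leq c_r|\Phi(0,a)|_\infty$ and $|f^R_t(z)-f^R_t(z')|\leq c_r\int_0^t|z-z'|$. The kernel $D\Phi\,R$ is bounded and causal, so the Neumann series of $I-\rho D\Phi\,R$ converges, with a uniform bound. The implicit function theorem and repeated differentiation give the first claim.

Let $\Theta',\Theta''$ be admissible and bounded by $r$, and let $d_t(\Theta',\Theta'')$ be their sup distance over times at most $t$. We have
\[
f^{R''}(z)=f^{R'}\big(z+\rho(R''-R')f^{R''}(z)\big).
\]
Thus replacing $R'$ by $R''$ changes $f_t$ and $Df_t$ by at most $\int_0^td_u\,du$ times a polynomial in $|z|_1+|a|$. All derivatives of $f_t$ are supported by times at most $t$, so \eqref{eq:interp} bounds the effect of changing the Gaussian law in the same way. Therefore
\begin{equation}\label{eq:volterra}
d_t(\cF\Theta',\cF\Theta'')\leq c_r\int_0^td_u(\Theta',\Theta'')\,du .
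\end{equation}

Next we find a bounded set preserved by $\cF$. Suppose that $|R'(t,u)|\leq2Le^{\vartheta(t-u)}$ with $\vartheta=4L^2T$. Iterating $Df^{R'}=D\Phi+\rho D\Phi\,R'\,Df^{R'}$ shows that $Df^{R'}$ obeys the same bound, because
\[
L+4L^3\int_u^t(v-u)e^{\vartheta(v-u)}dv\leq2Le^{\vartheta(t-u)} .
\]
For such $R'$ we have $\nu^{\Theta'}((f^{R'}_t)^2)\leq c+c\int_0^t\nu^{\Theta'}(z_u^2)du$. So the bounds $M'(t)^2\leq\gamma e^{\gamma t}$ and $|C'(t,u)|\leq\gamma e^{\gamma(t\vee u)}$ are also preserved if $\gamma$ is large. By \eqref{eq:volterra}, the iterates of $\cF$ started at $0$ converge to a solution. Uniqueness and \eqref{eq:stable} follow from \eqref{eq:volterra} and Gronwall's lemma.
\end{proof}

Substituting the first line of \eqref{eq:adjoint} into the second gives an equation
\begin{equation}\label{eq:U}
U=U_\varphi+\cK U,\qquad U_\varphi=(\nu(D\varphi),\nu(D^2\varphi),B_\varphi),
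\end{equation}
where $\cK$ is a linear operator on bounded triples that does not depend on $\varphi$.

\begin{proposition}\label{prop:adjoint}
We have $\|\cK^\ell\|\leq c^\ell/\ell!$. In particular \eqref{eq:adjoint} has a unique bounded solution, which is linear in $\varphi$. Moreover $\Sigma$ is a symmetric bilinear form.
\end{proposition}

\begin{proof}
Let $N_v(U)$ be the supremum of $|V(t)|$, $|H(t,u)|$, $|H(u,t)|$ and $|P(u,t)|$ over $t\geq v$ and $u\in[0,T]$. Since $\partial_vf_t=0$ for $v>t$, only these values of $U$ enter $\partial_v(\Psi-\varphi)$, its derivative, and $(\cL P)(u,v)$. Hence $N_v(\cK U)\leq c\int_v^TN_t(U)dt$, and the bound follows by iteration. For the same reason $P'=\sum_\ell\rho^\ell\cL^\ell B_{\Psi'}$. Symmetry of $\Sigma$ then follows from the identity
\begin{equation}\label{eq:Lsym}
\Tr(A\,\cL A')=\nu\big(\Tr(A\,Df\,A'\,Df)\big)=\Tr(A'\,\cL A).
\end{equation}
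\end{proof}

\section{First estimates}\label{sec:est}

\subsection{Bounded couplings}

The couplings will be truncated in Section \ref{sec:conv}. Until then we keep the independence and symmetry properties of Assumption \ref{ass:J}, let the laws depend on $n$, and assume the following. All entries of $J$ have the same mean $\mu$, and with $\uJ_{ij}=J_{ij}-\mu$,
\begin{equation}\label{eq:H}
\begin{cases}
|J_{ij}|\leq c_0,\qquad\E\uJ_{11}^2\leq c_0n^{-1},\qquad\E\uJ_{12}^4\leq c_0n^{-2},\\
|n\mu-\bar J|+|n\E\uJ_{12}^2-1|+|n\E[\uJ_{12}\uJ_{21}]-\rho|\leq c_0n^{-3/4},\\
|n^{3/2}\E\uJ_{12}^3-\kappa|+|n^{3/2}\E[\uJ_{12}^2\uJ_{21}]-\kappa'|\leq c_0n^{-1/4}.
\end{cases}
\end{equation}
All estimates are uniform over the laws satisfying \eqref{eq:H} with a given $c_0$. The networks obtained by deleting at most $n^{1/4}$ neurons satisfy \eqref{eq:H} with a common larger constant. Thus every estimate, once proved, also applies to them.

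We write $X=O_p(n^{-\gamma})$ if $\|X\|_{L^p(\P)}\leq c_\varepsilon n^{-\gamma+\varepsilon}$ for every $\varepsilon>0$, uniformly in the time variables and other deterministic parameters. The letter $K$ denotes a nonnegative random variable that is $O_p(1)$ for all $p$, and may change from line to line. Every variable below is bounded by some $Kn^c$. For such variables,
\begin{equation}\label{eq:rule}
X=O_p(n^{-\gamma})\quad\Longrightarrow\quad KX=O_p(n^{-\gamma}),
\end{equation}
because $\P(K>n^\varepsilon)$ decays faster than any power of $n$.

We need to perturb the network. For $\kk\in(L^1)^n$ put $\nn\kk=\int_0^T|\kk(t)|dt$, so that
\[
\Big(\sum_j|\kk_j|_1^2\Big)^{1/2}\leq\nn\kk\leq T\Big(\sum_j|\kk_j|_\infty^2\Big)^{1/2}.
\]
Let $h(\kk)$ solve $h=J\Phi(h)+\kk$, where $\Phi$ acts coordinatewise, and let $s(\kk)=\Phi(h(\kk))$. Gronwall's lemma gives
\begin{equation}\label{eq:lip}
\nn{h(\kk)-h(\kk')}\leq e^{LT\|J\|}\nn{\kk-\kk'} .
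\end{equation}
Let $\chi(t,u)$ be the diagonal matrix with entries $D\Phi(h_j,a_j)(t,u)$. The derivatives of $s(\kk)$ and $h(\kk)$ at $0$ are
\[
\RR=\sum_{m\geq0}(\chi J)^m\chi,\qquad\GG=I+J\RR,\qquad\text{with}\quad\|\RR(t,u)\|\leq Le^{LT\|J\|}.
\]
The empirical counterpart of $\Theta$ is
\[
\Theta_n=(M_n,C_n,R_n)=\frac1n\sum_{j=1}^n\big(s_j,\ s_j\otimes s_j,\ \RR_{jj}\big).
\]

A superscript $\circ$ refers to the network formed by neurons $2,\dots,n$, and $\cG$ is the $\sigma$-field generated by its couplings and by $a_2,\dots,a_n$. We set
\[
\alpha=(J_{1j})_{j\geq2},\qquad\beta=(J_{j1})_{j\geq2},\qquad\zeta=\sum_{j\geq2}\alpha_js_j^\circ .
\]

\begin{lemma}\label{lem:tame}
For every $q$, $\E e^{q\|J\|}\leq c_q$. Moreover $|\E\Theta_n|_\infty\leq c$ and $\max_j(|h_j|_1+|a_j|)\leq K$.
\end{lemma}

\begin{proof}
The mean and the diagonal of $J$ have bounded norm. Each strictly triangular part $X$ of $\uJ$ has independent centered entries. By Lata{\l}a's theorem \cite{Lat},
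\[
\E\|X\|\leq c\Big(\max_i\big(\textstyle\sum_j\E X_{ij}^2\big)^{1/2}+\max_j\big(\sum_i\E X_{ij}^2\big)^{1/2}+\big(\sum_{ij}\E X_{ij}^4\big)^{1/4}\Big)\leq c .
\]
A convex $1$-Lipschitz function of independent uniformly bounded variables has a sub-Gaussian upper tail around its mean \cite[Theorem 6.10]{BLM}. This proves the first claim.

Since $0=h(-J\Phi(0))$, inequality \eqref{eq:lip} gives
\[
\nn h+\sup_t|s(t)|\leq ce^{c\|J\|}\Big(\sum_j|\Phi(0,a_j)|_\infty^2\Big)^{1/2}\leq K\sqrt n .
\]
The first inequality here and the bound on $\RR$ show that $\E\Theta_n$ is bounded.

Let $w=\Phi(0,a_1)$. The vector $(0,h^\circ)$ solves the full system with input $-(J_{11}w+\zeta,\beta w)$. By \eqref{eq:lip}, $|h_1|_1\leq K(1+|\zeta|_1)$. For $p\geq4$ we have $\E|\uJ_{12}|^p\leq cn^{-2}$, so Rosenthal's inequality given $\cG$ yields
\[
\|\zeta(t)\|_{L^p}\leq c\big\|n^{-1/2}|s^\circ(t)|\big\|_{L^p}+cn^{-1/p}\|s_2^\circ(t)\|_{L^p}.
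\]
Consequently, if $|h_1|_1=O_p(n^\gamma)$ for all networks satisfying \eqref{eq:H}, with $\gamma\geq0$, then by \eqref{eq:rule} the same holds with $(\gamma-1/p)_+$ in place of $\gamma$. Starting from $\gamma=1/2$, we reach $\gamma=0$. As $p$ is arbitrary, exchangeability gives the bound on the maximum.
\end{proof}

Differentiating the equation for $h(\kk)$ shows that $D^mh$, $m\geq2$, is $\GG J$ applied to coordinatewise multilinear expressions in derivatives of lower order. By Lemma \ref{lem:tame}, \eqref{eq:lip} and induction,
\begin{equation}\label{eq:higher}
\sup_{\nn\kk\leq1}\|D^mh(\kk)\|\leq K\qquad\text{for each }m\geq1 .
\end{equation}

\subsection{Removing one neuron}

We allow a deterministic input $k\in L^1$, $|k|_1\leq1$, at neuron $1$. It is zero unless it is mentioned. The full network and the smaller one are related by
\begin{equation}\label{eq:exact}
(h_j)_{j\geq2}=h^\circ(\beta s_1),\qquad h_1=k+J_{11}s_1+\alpha\cdot s^\circ(\beta s_1).
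\end{equation}
The perturbation $\beta s_1$ is not small in Euclidean norm, but it is small in $\ell^4$. To use this, set
\[
\lambda_j=|\beta_j|+\iint\big|(J^\circ\RR^\circ(t,u)\beta)_j\big|\,dt\,du,\qquad\lambda=\|(\lambda_j)_{j\geq2}\|_4 .
\]
Then $\lambda\leq K$, and $\lambda=O_4(n^{-1/4})$ by Lemma \ref{lem:forms}(i). Here and below, Lemma \ref{lem:forms} is applied conditionally on $\cG$.

\begin{lemma}\label{lem:taylor}
Let $g$ be a smooth functional, or $\Phi$, or $D\Phi$, and let $\mathbf g(\kk)=(g(h^\circ_j(\kk),a_j))_{j\geq2}$. In the last two cases coordinates are measured in the sup norm. If $\kk=\beta w$ with $|w|_\infty\leq K$, then
\[
|D^2\mathbf g(0)[\kk,\kk]|\leq K\lambda^2,\qquad
\big|\mathbf g(\kk)-\mathbf g(0)-D\mathbf g(0)[\kk]-\tfrac12D^2\mathbf g(0)[\kk,\kk]\big|\leq K\lambda^3 .
\]
\end{lemma}

\begin{proof}
Let $y=\GG^\circ\kk$, and let primes denote coordinatewise derivatives at $h^\circ$. For any input $\kk$, the chain rule gives
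\begin{equation}\label{eq:D2}
D\mathbf g(0)[\kk]=g'[y],\qquad D^2\mathbf g(0)[\kk,\kk]=g''[y,y]+g'\big[\GG^\circ J^\circ\Phi''[y,y]\big].
\end{equation}
For $\kk=\beta w$ we have $|y_j|_1\leq K\lambda_j$, which proves the first bound.

Put $\delta=h^\circ(\kk)-h^\circ$ and $N(x)=\Phi(h^\circ+x)-\Phi(h^\circ)-\chi^\circ x$. The vector $h^\circ+y$ solves the smaller system with input $\kk-J^\circ N(y)$. By \eqref{eq:lip}, $\nn{\delta-y}\leq K\lambda^2$, so that $\max_j(|\delta_j|_1+|y_j|_1)\leq K\lambda$. Taylor's formula bounds the $j$-th coordinate of
\[
g(h^\circ+\delta)-g(h^\circ)-g'[\delta]-\tfrac12g''[y,y]
\]
by $K(\lambda|\delta_j-y_j|_1+\lambda_j^3)$. Hence this vector has Euclidean norm at most $K\lambda^3$. We use this first for $g=\Phi$ in the identity $\delta=y+\GG^\circ J^\circ N(\delta)$, and find
\[
\nn{\delta-y-\tfrac12\GG^\circ J^\circ\Phi''[y,y]}\leq K\lambda^3 .
\]
Using it again for the given $g$ proves the second bound.
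\end{proof}

Fix $\varphi\in\cS$ and let $Y=\sum_j\varphi(z_j,a_j)$. Write $\varphi(z,a)=g(h,a)$. Let the vector $p(t)$ and the matrix $\HH(t,u)$ be the kernels of the first two derivatives of $Y$ with respect to $\kk$ at $0$. Then
\begin{equation}\label{eq:pH}
\sup_t|p(t)|+\sup_{t,u}\|\HH(t,u)\|_{HS}\leq K\sqrt n .
\end{equation}
Indeed, $|DY[\kk]|\leq K\sqrt n\,\nn\kk$. By \eqref{eq:D2} for the full network, $\HH=\GG^*\operatorname{diag}(A_j)\GG$ with $A_j=g_j''+\langle(J^{\sf T}p)_j,\Phi_j''\rangle$, and $\sum_j|A_j|_\infty^2\leq Kn$.

Set $\eta(t)=\beta\cdot p^\circ(t)$. Since $\beta$ is independent of $\cG$, \eqref{eq:pH} gives $\eta=O_2(1)$. Summing the coordinates in Lemma \ref{lem:taylor}, we obtain
\begin{equation}\label{eq:DeltaY}
Y-Y^\circ=\varphi(z_1)+\langle\eta,s_1\rangle+\tfrac12\langle\beta\cdot\HH^\circ\beta,s_1\otimes s_1\rangle+O(K\sqrt n\lambda^3),
\end{equation}
and the third term is at most $K\sqrt n\lambda^2$. In the same way, \eqref{eq:exact} and $|\alpha|\leq K$ give, in the sup norm,
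\begin{equation}\label{eq:h1}
h_1=k+\zeta+J_{11}s_1+(\alpha\cdot\RR^\circ\beta)s_1+\tfrac12Q[s_1,s_1]+O(K\lambda^3),
\end{equation}
where
\[
Q[w,w']=\alpha\cdot D^2s^\circ(0)[\beta w,\beta w'],\qquad|Q[w,w']|_\infty\leq K\lambda^2|w|_\infty|w'|_\infty .
\]
Both \eqref{eq:DeltaY} and \eqref{eq:h1} hold in the presence of $k$.

\begin{lemma}\label{lem:conc}
We have $Y-Y^\circ=O_2(1)$ and $\Theta_n-\Theta^\circ=O_2(n^{-1})$. Moreover $Y-\E Y=O_2(n^{1/2})$ and $\Theta_n-\E\Theta_n=O_2(n^{-1/2})$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:DeltaY}. It covers $M_n$ and $C_n$, so for the second bound we must show that $\tr\RR-\tr\RR^\circ=O_2(1)$.

Let $\RR'$ be the response built from $\chi$ and from $J^\circ$ padded with zeros. Then $\RR-\RR'=\RR(J-J^\circ)\RR'$. The matrix $J-J^\circ$ has rank at most two, so the trace of this difference is bounded by $K$. The $(1,1)$ entry of $\RR'$ is bounded by $L$. Its remaining block $\RR''$ satisfies
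\[
\RR''-\RR^\circ=(I+\RR^\circ J^\circ)E(I+J^\circ\RR''),\qquad E=\operatorname{diag}(\chi_j-\chi_j^\circ)_{j\geq2}.
\]
By \eqref{eq:lip} and \eqref{eq:exact}, $\|E(t,u)\|_{HS}\leq K$, and so the same holds for $\RR''-\RR^\circ$. Replacing $\RR''$ by $\RR^\circ$ on the right therefore changes the trace by at most $K$.

The resulting trace is a sum over $j$ of $\cG$-measurable linear functionals of $E_j$, each of norm at most $K$. Apply Lemma \ref{lem:taylor} with $g=D\Phi$. Up to an error $K\sqrt n\lambda^2$, the trace becomes a $\cG$-measurable linear functional of $\beta s_1$ of norm at most $K\sqrt n$. Like $\langle\eta,s_1\rangle$, it is $O_2(1)$.

Finally, the blocks $(a_i,(J_{ij},J_{ji})_{j\leq i})$ are independent, and the network without neuron $i$ does not depend on the $i$-th block. The Efron--Stein inequality \cite[Theorem 3.1]{BLM} and exchangeability give $\Var Y\leq n\E(Y-Y^\circ)^2$, and likewise for $\tr\RR$.
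\end{proof}

\begin{proposition}\label{prop:lln}
We have $\Theta_n-\Theta=O_2(n^{-1/2})$ and $\Gamma_n(\varphi)=O_2(1)$. In the presence of $k$,
\begin{equation}\label{eq:z1}
|z_1-k-\zeta|_1=O_2(n^{-1/2}).
\end{equation}
\end{proposition}

\begin{proof}
The triple $\bar\Theta=(\bar M,\bar C,\bar R)=\E\Theta_n$ is admissible and bounded uniformly in $n$. Lemma \ref{lem:conc} gives $\Theta^\circ-\bar\Theta=O_2(n^{-1/2})$. By Lemma \ref{lem:forms}(ii), $\alpha\cdot\RR^\circ\beta-\rho\bar R=O_2(n^{-1/2})$. Hence, by \eqref{eq:h1}, the path $\bar z_1=h_1-\rho\bar Rs_1$ satisfies $|\bar z_1-k-\zeta|_1=O_2(n^{-1/2})$. Lemma \ref{lem:forms}(iv) and \eqref{eq:interp} now give, for $\psi\in\cS$,
\[
\E\psi(\bar z_1,a_1)=\nu^{\bar\Theta}(\psi(\cdot+k))+O_1(n^{-1/2}).
\]
Note that $s_1=f^{\bar R}(\bar z_1,a_1)$. At $k=0$, the choices $\psi=f^{\bar R}_t$ and $\psi=f^{\bar R}_tf^{\bar R}_u$ control the first two components of $\bar\Theta-\cF(\bar\Theta)$. For the third, we differentiate the first choice in $k$, using Lemma \ref{lem:diff} and \eqref{eq:higher}, and recall that $\E\RR_{11}=\bar R$. Thus $\bar\Theta-\cF(\bar\Theta)=O_1(n^{-1/2})$, and the first claim follows from \eqref{eq:stable} and Lemma \ref{lem:conc}.

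We can now repeat the argument with $\Theta$ in place of $\bar\Theta$. This gives \eqref{eq:z1} and $\E\Gamma_n(\varphi)=O_1(1)$. Lemma \ref{lem:conc} bounds the variance.
\end{proof}

\section{The law of one neuron}\label{sec:one}

We record three consequences of Proposition \ref{prop:lln}. First, Lemma \ref{lem:forms}(iv) and \eqref{eq:interp} give
\begin{equation}\label{eq:zeta}
\E[\psi(\zeta,a_1)\mid\cG]=\nu(\psi)+O_2(n^{-1/2}),\qquad\psi\in\cS .
\end{equation}
Second, let $\RR^{(2)}_j$ be the second derivative of $s_j$ with respect to the input at neuron $j$. Lemma \ref{lem:diff} applied to $s_1-f(k+\zeta)$, together with \eqref{eq:z1}, shows that
\begin{equation}\label{eq:resp}
\RR_{11}=Df(z_1)+O_2(n^{-1/2}),\qquad\RR^{(2)}_1=D^2f(z_1)+O_2(n^{-1/2}).
\end{equation}
Third, by \eqref{eq:resp}, exchangeability and the bound on $\Gamma_n$,
\begin{equation}\label{eq:averages}
\frac1n\sum_j\big(s_j^{\otimes3},\ \RR_{jj}\otimes s_j,\ \RR_j^{(2)}\big)=\nu\big(f^{\otimes3},\ Df\otimes f,\ D^2f\big)+O_2(n^{-1/2}).
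\end{equation}

Write $\psi_k=\psi(\cdot+k)$ and $f_k=f(\cdot+k)$. For a triple $\Theta'=(M',C',R')$, let
\[
\cT(\psi,g;\Theta')=\bar J\langle\nu(D\psi),M'\rangle+\tfrac12\langle\nu(D^2\psi),C'\rangle+\rho\,\nu(D\psi[R'g]).
\]

\begin{proposition}\label{prop:one}
For $\psi\in\cS$, in the presence of $k$,
\begin{equation}\label{eq:one}
\E[\psi(z_1)\mid\cG]=\nu(\psi_k)+\cT(\psi_k,f_k;\Theta^\circ-\Theta)+n^{-1/2}\fm(\psi_k,f_k)+O_1(n^{-3/4}).
\end{equation}
Moreover, at $k=0$,
\begin{equation}\label{eq:oneR}
\E[\RR_{11}-Df(z_1)\mid\cG]=\rho\cL(R^\circ-R)+n^{-1/2}\fn+O_1(n^{-3/4}).
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{eq:h1} reads $z_1=k+\zeta+\mathcal E(s_1)+O(K\lambda^3)$, where
\[
\mathcal E(w)=J_{11}w+(\alpha\cdot\RR^\circ\beta-\rho R)w+\tfrac12Q[w,w].
\]
Put $\omega=|J_{11}|+|\alpha\cdot\RR^\circ\beta-\rho R|_1+\lambda^2$, which is $O_2(n^{-1/2})$. On paths bounded by $K$, the map $\mathcal E$ with values in $L^1$ has size and Lipschitz constant at most $K\omega$. Since $s_1=f(z_1)=f_k(\zeta)+O(K\omega)$, Taylor's formula gives
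\[
\psi(z_1)=\psi_k(\zeta)+D\psi_k(\zeta)\big[\mathcal E(f_k(\zeta))\big]+O\big(K(\lambda^3+\omega^2)\big).
\]
The error is $O_1(n^{-3/4})$. We compute the conditional expectation of each remaining term up to an error of that size.

{\bf The leading term.} Apply Lemma \ref{lem:forms}(iv), and expand the Gaussian expectation around $\nu$ with \eqref{eq:interp}. The second order remainder is at most $K|\Theta^\circ-\Theta|_1^2=O_1(n^{-1})$. By \eqref{eq:averages}, we are left with
\[
\nu(\psi_k)+\bar J\langle\nu(D\psi_k),M^\circ-M\rangle+\tfrac12\langle\nu(D^2\psi_k),C^\circ-C\rangle+\frac{\kappa}{6\sqrt n}\langle\nu(D^3\psi_k),\nu(f^{\otimes3})\rangle .
\]

{\bf The self-coupling.} The variable $J_{11}$ is independent of $(\cG,\zeta,a_1)$ and has mean $O(1/n)$. Its contribution is negligible.

{\bf The linear reaction.} Apply Lemma \ref{lem:forms}(vi) with $A=\RR^\circ(t,u)$ and $Z=\int\partial_t\psi_k\,(f_k)_u\,d\pi$, and integrate over $t$ and $u$. By \eqref{eq:zeta} and \eqref{eq:averages}, the kernel $\alpha\cdot\RR^\circ\beta-\rho R$ contributes
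\[
\rho\,\nu\big(D\psi_k[(R^\circ-R)f_k]\big)+\frac{\kappa'}{\sqrt n}(\nu\otimes\nu)\Big(D^2\psi_k[\tilde f,D\tilde f\,f_k]+D\psi_k[D\tilde f\,Df_k\,\tilde f]\Big).
\]

{\bf The quadratic reaction.} By \eqref{eq:D2}, $D^2s^\circ(0)[\kk,\kk]=(I+\RR^\circ J^\circ)\Phi''[\GG^\circ\kk,\GG^\circ\kk]$. So each value of the kernel of $Q$ is a finite sum of time integrals of cubic forms as in Lemma \ref{lem:forms}(iii), with $\cG$-measurable matrices of norm at most $K$. Replacing both $\alpha$ and $\beta$ by the basis vector $e_j$ turns $Q$ into $\RR_j^{(2)\circ}$. By that lemma and \eqref{eq:averages}, $Q=\kappa'n^{-1/2}\nu(D^2f)+O_1(n^{-3/4})$. This term contributes
\[
\frac{\kappa'}{2\sqrt n}(\nu\otimes\nu)\big(D\psi_k[D^2\tilde f[f_k,f_k]]\big).
\]

Adding these contributions proves \eqref{eq:one}. Now take $\psi=f_t$ and differentiate \eqref{eq:one} at $0$ in a direction $k$, by Lemma \ref{lem:diff}. The left side becomes $\E[(\RR_{11}k)(t)\mid\cG]$. The right side is linear in $\psi_k$, so differentiating $\psi_k$ reproduces the expansion \eqref{eq:one} of $\E[Df_t(z_1)[k]\mid\cG]$. Differentiating $f_k$ gives the kernel $\rho\cL(R^\circ-R)+n^{-1/2}\fn$ applied to $k$. This is \eqref{eq:oneR}.
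\end{proof}

\section{Limit equation}\label{sec:lim}

Fix $\varphi\in\cS$. Subtracting a constant, we assume that $\nu(\varphi)=0$, so that $Y=\sqrt n\,\Gamma_n(\varphi)$. Let $\Psi$ and $U$ solve \eqref{eq:adjoint}. Set
\[
F=e^{\mathrm i\tau Y},\qquad F^\circ=e^{\mathrm i\tau Y^\circ},\qquad\tau=\theta/\sqrt n .
\]
The estimates of this section are uniform for $\theta$ in a bounded set. By Lemma \ref{lem:conc},
\begin{equation}\label{eq:F}
F-F^\circ=O_2(n^{-1/2}),\qquad F=F^\circ+\mathrm i\tau F^\circ(Y-Y^\circ)+O_1(n^{-1}).
\end{equation}
The empirical counterpart of $U$ is
\[
U_n=(V_n,H_n,P_n)=\frac1n\sum_{j=1}^n\big(p_j,\ \HH_{jj},\ s_j\otimes p_j\big),
\]
and $|U_n|_\infty\leq K$ by \eqref{eq:pH}.

\begin{proposition}\label{prop:U}
We have $\E[FU_n]=U\,\E F+O_1(n^{-1/4})$. For $\psi\in\cS$,
\begin{equation}\label{eq:cov-step}
\E\big[F^\circ(Y-Y^\circ)\psi(z_1)\big]=\big(\nu(\psi\Psi)+\rho\Tr(B_\psi P)\big)\E F+O_1(n^{-1/4}).
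\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:pH} and Lemma \ref{lem:forms}(ii), $\beta\cdot\HH^\circ\beta=H^\circ+O_2(n^{-1/2})$. Hence \eqref{eq:DeltaY} and \eqref{eq:z1} give, in the presence of $k$,
\begin{equation}\label{eq:Delta}
Y-Y^\circ=\Delta(k+\zeta)+O_1(n^{-1/4}),\qquad\Delta=\varphi+\langle\eta,f\rangle+\tfrac12\langle H^\circ,f\otimes f\rangle .
\end{equation}
Since $Y^\circ$ does not depend on $k$, Lemma \ref{lem:diff} and \eqref{eq:z1} yield
\begin{equation}\label{eq:DDelta}
(p_1,\ \HH_{11},\ s_1\otimes p_1)=(D\Delta,\ D^2\Delta,\ f\otimes D\Delta)(\zeta)+O_1(n^{-1/4}).
\end{equation}
The main term on the right is $O_2(1)$.

The variables $\eta$ and $\zeta$ are correlated. For a smooth path functional $g$, Lemma \ref{lem:forms}(v) and \eqref{eq:zeta} give
\begin{equation}\label{eq:ibp}
\E[\langle\eta,g(\zeta)\rangle\mid\cG]=\bar J\langle V^\circ,\nu(g)\rangle+\rho\Tr(P^\circ\nu(Dg))+O_1(n^{-1/2}).
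\end{equation}
Let $\Psi^\circ$ be defined by the first line of \eqref{eq:adjoint} with $U^\circ$ in place of $U$. Applying \eqref{eq:ibp} to $g=\partial_tf$, $g=\partial_t\partial_uf$ and $g=f_u\partial_tf$, we find that the conditional expectation of \eqref{eq:DDelta} is, up to $O_1(n^{-1/4})$,
\[
\big(\nu(D\Psi^\circ),\ \nu(D^2\Psi^\circ),\ B_{\Psi^\circ}+\rho\cL P^\circ\big)=U_\varphi+\cK U^\circ .
\]
The term $\rho\cL P^\circ$ comes from the third choice of $g$, when the derivative falls on $f_u$.

By exchangeability and \eqref{eq:F}, it follows that $\E[FU_n]=\E[F^\circ(U_\varphi+\cK U^\circ)]+O_1(n^{-1/4})$. In view of \eqref{eq:U}, this says that
\[
\E[F(U_n-U)]=\cK\,\E[F^\circ(U^\circ-U)]+O_1(n^{-1/4}).
\]
The expectation on the right is the one on the left for a network with one neuron fewer and the same $\tau$. We iterate $\ell=\lceil\log n\rceil$ times. All the networks involved satisfy \eqref{eq:H} with a common constant. By Proposition \ref{prop:adjoint}, the errors add up to $O_1(n^{-1/4})$, and the last term is at most $c_\varepsilon n^\varepsilon c^\ell/\ell!$. This proves the first claim.

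Finally, \eqref{eq:Delta} and \eqref{eq:ibp} with $g=\psi f$ give
\[
\E[(Y-Y^\circ)\psi(z_1)\mid\cG]=\nu(\psi\Psi^\circ)+\rho\Tr(B_\psi P^\circ)+O_1(n^{-1/4}).
\]
The main term is a deterministic affine function of $U^\circ$. Multiplying by $F^\circ$ and applying the first claim to the smaller network proves \eqref{eq:cov-step}.
\end{proof}

\begin{proposition}\label{prop:stein}
With $m$ and $\Sigma$ as in \eqref{eq:cov},
\[
\E\big[\Gamma_n(\varphi)e^{\mathrm i\theta\Gamma_n(\varphi)}\big]=\big(m(\varphi)+\mathrm i\theta\Sigma(\varphi,\varphi)\big)\,\E e^{\mathrm i\theta\Gamma_n(\varphi)}+O_1(n^{-1/4}).
\]
\end{proposition}

\begin{proof}
Write $\approx$ for equality up to $O_1(n^{-1/4})$. Let $\Lambda(\psi)=\E[F\Gamma_n(\psi)]$ and
\[
\hat\Theta=(\hat M,\hat C,\hat R)=\sqrt n\,\E[F(\Theta_n-\Theta)].
\]
Then $\hat M=\Lambda(f)$ and $\hat C=\Lambda(f\otimes f)$. By Lemma \ref{lem:conc}, Proposition \ref{prop:lln} and \eqref{eq:F}, we have $\hat\Theta\approx\sqrt n\,\E[F^\circ(\Theta^\circ-\Theta)]$.

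Take $\psi=\Psi-\nu(\Psi)$. Exchangeability and \eqref{eq:F} give
\[
\Lambda(\Psi)=\sqrt n\,\E[F\psi(z_1)]\approx\sqrt n\,\E[F^\circ\psi(z_1)]+\mathrm i\theta\,\E[F^\circ(Y-Y^\circ)\psi(z_1)].
\]
We use \eqref{eq:one} in the first term and \eqref{eq:cov-step} in the second. Since $V=\nu(D\Psi)$ and $H=\nu(D^2\Psi)$, we obtain
\begin{equation}\label{eq:L1}
\Lambda(\Psi)\approx\bar J\langle V,\hat M\rangle+\tfrac12\langle H,\hat C\rangle+\rho\Tr(B_\Psi\hat R)+\big(\fm(\Psi,f)+\mathrm i\theta\Sigma(\varphi,\varphi)\big)\E F .
\end{equation}
On the other hand, the definition of $\Psi$ gives
\begin{equation}\label{eq:L2}
\Lambda(\Psi)=\Lambda(\varphi)+\bar J\langle V,\hat M\rangle+\tfrac12\langle H,\hat C\rangle+\rho\Tr(P\Lambda(Df)).
\end{equation}
By exchangeability, $\hat R-\Lambda(Df)=\sqrt n\,\E[F(\RR_{11}-Df(z_1))]$. By \eqref{eq:resp} and \eqref{eq:F}, we may replace $F$ by $F^\circ$ in this expression. Then \eqref{eq:oneR} gives $\Lambda(Df)\approx\hat R-\rho\cL\hat R-\fn\,\E F$. Using \eqref{eq:Lsym} and $P-\rho\cL P=B_\Psi$, we deduce that
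\[
\Tr(P\Lambda(Df))\approx\Tr(B_\Psi\hat R)-\Tr(P\fn)\,\E F .
\]
Insert this into \eqref{eq:L2} and compare with \eqref{eq:L1}. All terms containing $\hat\Theta$ cancel, and the stated identity remains.
\end{proof}

\section{Convergence}\label{sec:conv}

\begin{proof}[Proof of Theorem \ref{thm:clt}]
Assume first that \eqref{eq:H} holds, and let $\phi_n$ be the characteristic function of $\Gamma_n(\varphi)$. Proposition \ref{prop:stein} says that
\[
\phi_n'(\theta)=\big(\mathrm i\,m(\varphi)-\theta\Sigma(\varphi,\varphi)\big)\phi_n(\theta)+O(n^{-1/4+\varepsilon}),
\]
locally uniformly in $\theta$. As $\phi_n(0)=1$, we get
\[
\phi_n(\theta)=\exp\big(\mathrm i\theta m(\varphi)-\tfrac12\theta^2\Sigma(\varphi,\varphi)\big)+O(n^{-1/4+\varepsilon}).
\]
In particular $\Sigma(\varphi,\varphi)\geq0$. Since $m$ is linear and $\Sigma$ is bilinear and symmetric, L\'evy's theorem and the Cram\'er--Wold device give the conclusion under \eqref{eq:H}.

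Now let $J$ satisfy Assumption \ref{ass:J}. Define $J^*$ by replacing $\xi_{ij}$ with
\[
\xi_{ij}1_{|\xi_{ij}|\leq\sqrt n}-\E\big[\xi_{ij}1_{|\xi_{ij}|\leq\sqrt n}\big].
\]
For $r\leq3$, this changes the joint moments of order $r$ of $(\xi_{12},\xi_{21})$ by $O(n^{(r-4)/2})$. Thus $J^*$ satisfies \eqref{eq:H}. The moment assumptions also give
\[
n^2\P(|\xi_{12}|>\sqrt n)+n\P(|\xi_{11}|>\sqrt n)\to0,
\]
so with probability tending to one no entry is truncated. On that event the entries of $J-J^*$ are $O(n^{-2})$ off the diagonal and $O(n^{-1})$ on it, whence $\|J-J^*\|\leq c/n$.

The solution $h^*$ of the truncated network solves the original one with input $(J^*-J)s^*$, whose norm is at most $Kn^{-1/2}$ on that event. By \eqref{eq:lip}, $\nn{h-h^*}\leq Kn^{-1/2}$. Lemma \ref{lem:tame} and the Cauchy--Schwarz inequality then give $|\Gamma_n(\varphi)-\Gamma_n^*(\varphi)|\leq Kn^{-1/2}$. So the two fields have the same limit.
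\end{proof}

\section{Fluctuations for frozen couplings}\label{sec:quenched}

Theorem \ref{thm:clt} averages over the couplings. One may instead draw $J$ once and run the same network many times, with fresh initial conditions and noise. The next result separates the variation between networks from the variation between runs.

\begin{thm}\label{thm:quenched}
Under Assumptions \ref{ass:neuron} and \ref{ass:J}, for every $\varphi\in\cS$ there is $v\in[0,\Sigma(\varphi,\varphi)]$ such that the conditional law of $\Gamma_n(\varphi)$ given $J$ converges in distribution to the random measure
\[
\mathcal N\big(m(\varphi)+\sqrt v\,N,\ \Sigma(\varphi,\varphi)-v\big),
\]
where $N$ is a standard Gaussian variable. The number $v$ is the covariance \eqref{eq:cov} between two runs with the same couplings.
\end{thm}

\begin{proof}
Place $\ell$ runs one after another on $[0,\ell T]$. That is, give each neuron $\ell$ independent copies of $a$, and let $\Phi$ act separately on each block of length $T$. This is again a network satisfying Assumptions \ref{ass:neuron} and \ref{ass:J}. The functional $\varphi$ applied to the $r$-th block is smooth. Its mean-field value is $\nu(\varphi)$, because both numbers are limits in probability of the same empirical average.

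By Theorem \ref{thm:clt}, the fluctuations of the $\ell$ runs converge jointly to a Gaussian vector. Its coordinates have mean $m(\varphi)$, variance $\Sigma(\varphi,\varphi)$ and a common covariance $v$ that does not depend on $\ell$. The covariance matrix is nonnegative for every $\ell$, which forces $0\leq v\leq\Sigma(\varphi,\varphi)$.

Let $\Xi_n$ be the conditional law and $\Xi$ the announced limit. Given $J$, the runs are i.i.d. We have therefore shown that $\E[\Xi_n^{\otimes\ell}]\to\E[\Xi^{\otimes\ell}]$ weakly for every $\ell$. The case $\ell=1$ gives tightness of $(\Xi_n)$, and these moment measures determine the law of any limit point.
\end{proof}

\appendix
\section{Lemmas}\label{app}

\begin{lemma}\label{lem:forms}
Let $(\alpha_j,\beta_j)_{2\leq j\leq n}$ be independent copies of $(J_{12},J_{21})$, under \eqref{eq:H}. All matrices, vectors and paths below are deterministic.
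\begin{enumerate}
\item[(i)] $\E\|A\alpha\|_4^4+\E\|A\beta\|_4^4\leq c\|A\|^4/n$.
\item[(ii)] The $L^2$ norms of $\alpha\cdot A\beta-\frac\rho n\tr A$ and $\beta\cdot A\beta-\frac1n\tr A$ are at most $c\|A\|_{HS}/n$.
\item[(iii)] If $q(\alpha,\beta)=\sum_j(A_1\alpha)_j(A_2\beta)_j(A_3\beta)_j$ with $\|A_r\|\leq1$, then
\[
\E\Big|q(\alpha,\beta)-\kappa'n^{-3/2}\sum_lq(e_l,e_l)\Big|\leq cn^{-3/4}.
\]
\end{enumerate}
Let $|s_j|_\infty\leq S_0$ and $\zeta=\sum_j\alpha_js_j$. Let $\zeta_G$ be Gaussian with mean $\frac{\bar J}{n-1}\sum_js_j$ and covariance $\frac1{n-1}\sum_js_j\otimes s_j$. Let $Z\in\cS$ not depend on $a$. With constants that are polynomial in $S_0$, the following hold.
\begin{enumerate}
\item[(iv)] $\E Z(\zeta)=\E Z(\zeta_G)+\frac\kappa6n^{-3/2}\sum_j\E D^3Z(\zeta_G)[s_j,s_j,s_j]+O(n^{-3/4})$.
\item[(v)] $\E[(\beta\cdot p)Z(\zeta)]=\frac1n\sum_jp_j\big(\bar J\,\E Z(\zeta)+\rho\,\E DZ(\zeta)[s_j]\big)+O(|p|/n)$.
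\item[(vi)] If $\|A\|\leq1$, then
\[
\E[(\alpha\cdot A\beta)Z(\zeta)]=\frac\rho n\tr A\;\E Z(\zeta)+\kappa'n^{-3/2}\sum_jA_{jj}\,\E DZ(\zeta)[s_j]+O(n^{-3/4}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ua,\ub$ be the centered vectors. They differ from $\alpha,\beta$ by a deterministic vector of Euclidean norm at most $cn^{-1/2}$.

(i) Each coordinate satisfies $\E(A\ua)_j^4\leq cn^{-2}(\sum_lA_{jl}^2)^2\leq cn^{-2}\|A\|^4$. The mean contributes at most $cn^{-2}\|A\|^4$ in total. The vector $\beta$ has the same law as $\alpha$.

(ii) Centering changes either form by at most $c\|A\|/n$ in $L^2$. Expanding the square shows that the centered forms have variance at most $cn^{-2}\|A\|_{HS}^2$. Their means are given by \eqref{eq:H}, with an error at most $cn^{-7/4}|\tr A|\leq cn^{-5/4}\|A\|_{HS}$.

(iii) Put $x_1=A_1\alpha$, $x_2=A_2\beta$ and $x_3=A_3\beta$. Expand $\E[x_{1j}x_{2j}x_{3j}]$ in cumulants and sum over $j$. The third cumulants give $\E[\uJ_{12}\uJ_{21}^2]\sum_lq(e_l,e_l)$, and the terms containing a mean give $O(1/n)$. Since $|q(e_l,e_l)|\leq1$, the mean of $q$ is as claimed up to $O(n^{-3/4})$.

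Let $q_l$ be $q$ with $\alpha_l$ and $\beta_l$ set to zero. For martingale differences $d_l$, the von Bahr--Esseen inequality \cite{vBE} reads $\E|\sum_ld_l|^{4/3}\leq2\sum_l\E|d_l|^{4/3}$. Hence
\[
\E|q-\E q|^{4/3}\leq c\sum_l\E|q-q_l|^{4/3}.
\]
The difference $q-q_l$ is a signed sum of seven terms. Up to a permutation of the three factors, they have the forms
\[
\alpha_l\big(A_1^{\sf T}(x_2\odot x_3)\big)_l,\qquad\alpha_l\beta_l\big((A_1\odot A_2)^{\sf T}x_3\big)_l,\qquad\alpha_l\beta_l^2\,q(e_l,e_l),
\]
where $\odot$ is the entrywise product. The absolute row and column sums of $A_1\odot A_2$ are at most one, so its transpose is a contraction on $\ell^4$. Let $w$ be the largest of the $\ell^4$ norms of $\alpha,\beta,x_1,x_2,x_3$. By H\"older's inequality, each of the displayed sequences has $\ell^{4/3}$ norm at most $w^3$. Therefore $\E|q-\E q|^{4/3}\leq c\,\E w^4\leq c/n$, by (i).

For the last three claims, we absorb the deterministic shift $\mu\sum_js_j$ into $Z$. By Rosenthal's inequality, each moment of $|\sum_j\ua_js_j|_1$ is bounded by a polynomial in $S_0$. The same is true when some of the $\ua_j$ are deleted or replaced by Gaussian variables of equal variance. This controls all Taylor remainders below.

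(iv) Replace the $\ua_j$ one at a time by such Gaussian variables, and expand to fourth order. The total change is
\[
\tfrac16\E\uJ_{12}^3\sum_j\E D^3Z(\zeta^{(j)})[s_j,s_j,s_j]+O(1/n),
\]
where $\zeta^{(j)}$ is the $j$-th hybrid sum with its $j$-th term omitted. The same argument, to third order, replaces $\zeta^{(j)}$ by the Gaussian sum at a cost $O(n^{-1/2})$ in each expectation. By \eqref{eq:H} and \eqref{eq:interp}, adjusting the mean, variance and third moment costs $O(n^{-3/4})$.

(v) Expanding $Z(\zeta)$ in $\ua_j$ gives $\E[\ub_jZ(\zeta)]=\E[\ua_j\ub_j]\,\E DZ(\zeta)[s_j]+O(n^{-3/2})$. Multiply by $p_j$ and sum, using $\sum_j|p_j|\leq\sqrt n|p|$. The mean of $\beta$ gives the term with $\bar J$.

(vi) As in (ii), we may center the bilinear form at a cost $O(1/n)$. Expanding in $\ua_j$ gives
\[
\E[\ua_j\ub_jZ(\zeta)]=\E[\ua_j\ub_j]\,\E Z(\zeta)+\E[\ua_j^2\ub_j]\,\E DZ(\zeta)[s_j]+O(n^{-2}).
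\]
By \eqref{eq:H}, the diagonal of $A$ thus yields the stated formula.

For $j\neq l$, the product $\ua_j\ub_l$ is orthogonal to every function that does not depend on the $j$-th pair, and to every function that does not depend on the $l$-th pair. So $Z(\zeta)$ may be replaced by its mixed second difference in $\ua_j$ and $\ua_l$, which gives
\[
\E[\ua_j\ub_lZ(\zeta)]=\E\uJ_{12}^2\;\E[\uJ_{12}\uJ_{21}]\;\E D^2Z(\zeta)[s_j,s_l]+O(n^{-5/2}).
\]
Now $|\sum_{j\neq l}A_{jl}s_j(t)s_l(u)|\leq2nS_0^2$ and $\sum_{j,l}|A_{jl}|\leq n^{3/2}$. The off-diagonal part is therefore $O(1/n)$.
\end{proof}

\begin{lemma}\label{lem:diff}
Let $X(k)$, $|k|_1\leq1$, be a random smooth function such that $\sup_k|D^mX(k)|_\infty\leq Kn$ for each $m$. If $X(k)=O_p(n^{-\gamma})$ uniformly over deterministic $k$, then the kernels $DX(0)$ and $D^2X(0)$ are $O_p(n^{-\gamma})$.
\end{lemma}

\begin{proof}
Fix $k$ with $|k|_1\leq1$, $l\in\{1,2\}$ and $m>2$. By Taylor's formula and polynomial interpolation, there are weights $w_r$, depending only on $l$ and $m$, such that for $0<\delta\leq1/m$,
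\[
\Big|D^lX(0)[k,\dots,k]-\delta^{-l}\sum_{r=0}^{m-1}w_rX(r\delta k)\Big|\leq Kn\delta^{m-l}.
\]
Take $\delta=n^{-\varepsilon}/m$ with $m$ large. Since $\varepsilon$ is arbitrary, $D^lX(0)[k,\dots,k]=O_p(n^{-\gamma})$ uniformly in $k$. Polarization treats two different directions. The bound on the kernels follows by taking normalized indicators of shrinking intervals and using Lebesgue's differentiation theorem and Fatou's lemma.
\end{proof}

\end{document}
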